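\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tb}{\operatorname{tb}}

\title[Tight contact structures with vanishing invariant]{A short proof of Ghiggini's theorem on universally tight contact structures with vanishing Ozsv\'ath--Szab\'o invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that certain Seifert manifolds with four singular fibres carry infinitely many non isomorphic universally tight contact structures whose Ozsv\'ath--Szab\'o invariant is zero. A single embedding reduces both their tightness and their distinctness to Bennequin's theorem. Their invariant vanishes because it lies in a degree where the Floer homology is zero.
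\end{abstract}

\maketitle

\section{Introduction}

The invariant $c(\xi)\in\HF(-Y)$ of a contact $3$--manifold $(Y,\xi)$, defined by Ozsv\'ath and Szab\'o \cite{OScont}, is zero for overtwisted structures and non zero for Stein fillable ones. Ghiggini \cite{Gh} discovered that it can also be zero for universally tight structures, even with twisted coefficients. His examples live on the Seifert manifold $M(r_1,r_2,r_3,r_4)$ given by surgery on a $0$--framed unknot and four of its meridians, the meridians having coefficients $-1/r_1,\dots,-1/r_4$. The purpose of this article is to give a simpler proof of his theorem.

\begin{thm}[Ghiggini {\cite[Theorem~1.1]{Gh}}]\label{main}
Let $r_1,\dots,r_4\in(0,1)\cap\Q$. On $M(r_1,r_2,r_3,r_4)$ there are infinitely many isomorphism classes of universally tight contact structures $\xi$ with $c(\xi)=0$.
\end{thm}

These manifolds are rational homology spheres, so twisting the coefficients gives nothing new. As in \cite{Gh}, Theorem~\ref{fill} below then has the following consequence.

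\begin{cor}
Infinitely many isomorphism classes of universally tight contact structures on $M(r_1,r_2,r_3,r_4)$ have no weak symplectic filling.
\end{cor}

The original proof obtains tightness from Hofer's theorem on Reeb orbits, distinctness from convex decompositions, and vanishing from a Legendrian surgery cobordism to an overtwisted manifold. Today one would combine two general theorems. Colin \cite{Co} and Honda, Kazez and Mati\'c \cite{HKM} produce infinitely many universally tight structures by inserting Giroux torsion along an incompressible torus. Ghiggini, Honda and Van Horn-Morris \cite{GHV} show that torsion kills the invariant; see also Lisca--Stipsicz \cite{LStor}, Massot \cite{Ma} and Mathews \cite{Mat}. The proof in \cite{GHV} uses the sutured contact invariant, contact surgery, and the classification of tight structures on $T^2\times I$.

We use none of these results. The simplification comes from working with a different family of contact structures. Ours are tangent to the fibres along an \emph{even} number of tori, and this makes them homotopic to a fillable contact structure on the manifold with the \emph{opposite} orientation. On an $L$--space such a homotopy puts $c(\xi)$ in the wrong degree, so no cobordism map has to be computed. Tightness and distinctness both follow from an embedding of large pieces of a cyclic cover into $J^1S^1$. For this part the only contact topology we quote is Gray's theorem, Legendrian approximation, the Legendrian neighbourhood theorem, and Bennequin's theorem \cite{Be}: the standard $\R^3$ is tight, and its Legendrian unknots have $\tb\le-1$.

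\begin{rem}
Several ideas are borrowed. Circle invariant contact structures go back to Lutz \cite{Lu}, and structures of our type are mentioned in the last section of \cite{Gh}, where their invariant is left undetermined. Passing to a cyclic cover, embedding it in a model and applying Bennequin's inequality is the method of Kanda \cite{Ka} for $T^3$ and of Giroux \cite[Section~4]{Gi2} for his semi-local Bennequin inequality. Lemma~\ref{model} and Proposition~\ref{bound} are a self-contained version of the case of Giroux's argument that we need, and include an instance of his flexibility theorem \cite{Gi1}. Twisting numbers also distinguish the structures in \cite{HKM,Gh}. Comparing $d_3$ with a correction term is a familiar device (see for example \cite{GLS}), and Lemma~\ref{opposite} is a graded relative of the theorem that $L$--spaces have no taut foliations \cite{OSgenus}.
\end{rem}

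\section{Definition of the contact structures}\label{def}

In this section we write down a contact structure $\xi_n$ on $M=M(r_1,r_2,r_3,r_4)$ for each $n\ge1$, and we find its homotopy class.

The fibres of $M$ are the orbits of an action of $S^1=\R/2\pi\Z$, whose generator we call $Z$. The base $B$ is a sphere with four cone points, of orders $a_1,\dots,a_4\ge2$, and the Euler number is $e(M)=r_1+\dots+r_4>0$. Choose an annulus $R=[-1,1]\times S^1\subset B$, with coordinates $(x,y)$, which separates the first two cone points from the last two. It decomposes $M$ as
\[ M=M_1\cup N\cup M_2,\qquad N=R\times S^1, \]
where $N$ has positively oriented coordinates $(x,y,z)$ with $Z=\partial_z$. We orient $B$ by $dx\wedge dy$.

A \emph{connection} is an invariant $1$--form $\theta$ with $\theta(Z)=1$. Its curvature $d\theta$ is a $2$--form on the orbifold $B$. We may add to $\theta$ any $1$--form on $B$, so every $2$--form with the same integral is also a curvature. Choose $\theta$ so that $d\theta$ is positive on the closure of $B\setminus R$ and has the form $u'(x)\,dx\wedge dy$ on $R$; the values of $u'$ in the middle of $[-1,1]$ are used to adjust the integral. Then $\theta$ is a positive contact form on $M_1\cup M_2$. After adding a constant to $u$ and a function of $(x,y)$ to $z$, we have
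\[ \theta=dz+u(x)\,dy\quad\text{on }N. \]
Since $u'(\pm1)>0$, for each $n\ge1$ there is a function $\psi_n\colon[-1,1]\to\R$ with $\psi_n'>0$ which equals $\arctan u$ near $-1$ and $\arctan u+2\pi n$ near $1$.

\begin{dfn}
Let $\xi_n=\ker\alpha_n$, where $\alpha_n=\theta$ on $M_1\cup M_2$ and
\[ \alpha_n=\sqrt{1+u^2}\,(\cos\psi_n\,dz+\sin\psi_n\,dy)\quad\text{on }N. \]
\end{dfn}

The form $\alpha_n$ equals $\theta$ near $\partial N$, and $\alpha_n\wedge d\alpha_n=(1+u^2)\psi_n'\,dx\wedge dy\wedge dz$ on $N$. Hence $\alpha_n$ is an invariant positive contact form on $M$. The function $\alpha_n(Z)$ vanishes exactly over $2n$ circles $\gamma_1,\dots,\gamma_{2n}\subset R$, on each of which $x$ is constant.

\begin{prop}\label{homotopy}
Each $\xi_n$ is homotopic to every plane field positively transverse to the fibres.
\end{prop}

\begin{proof}
We use the same device as \cite[Proposition~6.1]{Gh}. Take a function $\chi(x)\ge0$, supported in $(-1,1)$ and positive wherever $\alpha_n(Z)\le0$, and consider
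\[ (1-t)\alpha_n+t\theta+t(1-t)\chi\,dx,\qquad t\in[0,1]. \]
For $0<t<1$ this form is positive on $\partial_x$ where $\chi>0$, and positive on $Z$ everywhere else. So it never vanishes, and $\xi_n$ is homotopic to $\ker\theta$. The $1$--forms which are positive on $Z$ form a convex set, and the claim follows.
\end{proof}

\section{Embedding of the cyclic covers}\label{covers}

We first recall the structure of the universal cover $\widetilde M$; see Scott \cite[Sections~2 and~3]{Sc}. The base is a quotient $B=P/G$, where $P$ is the Euclidean or the hyperbolic plane and $G$ is a discrete group of orientation preserving isometries. The class $h$ of a regular fibre is central and of infinite order, and $\pi_1(M)/\langle h\rangle=G$. The flow of $Z$ makes $\widetilde M$ a principal $\R$--bundle over $P$. It commutes with the deck transformations, and $h$ is its time $2\pi$ map.

Let $g\in\pi_1(M)$ have infinite order in $G$. Then $A_g=P/\langle g\rangle$ is an open annulus, and $V_g=\widetilde M/\langle g\rangle$ is a principal $\R$--bundle over it. We fix a trivialisation
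\[ V_g=A_g\times\R,\qquad Z=\partial_z, \]
and we denote by $K_g$ the knot $c\times\{0\}$ framed by $\partial_z$, where $c$ is a core circle of $A_g$.

By van Kampen's theorem
\[ G=(\Z/a_1*\Z/a_2)*_{\langle\gamma\rangle}(\Z/a_3*\Z/a_4), \]
where $\gamma$ is the core of $R$. In each factor $\gamma$ is the product of the two generators, so it has infinite order and generates a proper subgroup. Therefore $G$, and through it $\pi_1(M)$, acts on the Bass--Serre tree of this splitting without inversions and without a global fixed vertex \cite[Section~I.4]{Se}. We say that an element is \emph{crossing} if it fixes no vertex. A crossing element has infinite order in $G$. It is not conjugate into either factor, so every loop representing it meets each circle $\gamma_j$ when projected to $B$.

\begin{lemma}\label{serre}
There is a finite set $S\subset\pi_1(M)$ such that $\Phi(S)$ contains a crossing element for every automorphism $\Phi$ of $\pi_1(M)$.
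\end{lemma}

\begin{proof}
Let $S$ consist of generators $s_1,\dots,s_k$ and of the products $s_is_j$. By Serre \cite[Section~I.6.5, Corollary~2]{Se}, if $\pi_1(M)$ acts on a tree without inversions and each element of $S$ fixes a vertex, then the whole group fixes a vertex. Apply this to the action above, composed with $\Phi$.
\end{proof}

Our model is $S^1\times\R^2$, with coordinates $(x,y,z)$ and with the contact form
\[ \lambda_p=\cos(px)\,dz+\sin(px)\,dy,\qquad p\ge1. \]
The substitution $w=z\cos(px)+y\sin(px)$, $q=p\,(y\cos(px)-z\sin(px))$ gives
\begin{equation}\label{jet}
\lambda_p=dw-q\,dx,
\end{equation}
so the model is $J^1S^1$ and its universal cover is the standard $\R^3$. We denote by $O$ the Legendrian circle $\{y=z=0\}$ framed by $\partial_z$.

\begin{lemma}\label{model}
Let $A$ be a compact oriented annulus with core $c$. Let $f\,dz+\beta$ be a positive contact form on $A\times\R$, where $f$ is a function and $\beta$ is a $1$--form on $A$. Suppose that $\Gamma=f^{-1}(0)$ is a union of arcs transverse to $\partial A$, of which $2p>0$ join the two boundary circles. Then $A\times\R$ has a contact embedding into $(S^1\times\R^2,\ker\lambda_p)$ which takes $c\times\{0\}$, framed by $\partial_z$, to a framed knot isotopic to $O$.
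\end{lemma}

\begin{proof}
The contact condition says that
\[ \Omega(\beta)=f\,d\beta+\beta\wedge df \]
is a positive area form. Where $f=0$ it reads $\beta\wedge df>0$, so $f$ vanishes transversely. Elsewhere we have $\Omega(\beta)=f^2\,d(\beta/f)$.

\emph{Step 1: we embed $A$ in a torus.} Suppose that an arc $\delta$ of $\Gamma$ has both ends on the same boundary circle. Other arcs end on that circle too, so some end of $\delta$ is adjacent to an end of a different arc. Attach a collar to the circle, join these two ends inside the collar, and continue all the other ends straight across. This merges two arcs into one, creates no closed curve, and preserves the number of arcs joining the two boundary circles. After finitely many steps we have a larger annulus with $2p$ arcs, all going from one side to the other.

We can therefore embed $A$, preserving the orientation, as an essential subannulus of $S^1\times[0,1]$ in the torus $F=S^1\times S^1$ with coordinates $(x,y)$, in such a way that
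\[ \Gamma=A\cap\Delta,\qquad\text{where }\Delta=\{\cos(px)=0\}. \]
The ratio $\cos(px)/f$ is smooth and nowhere zero on $A$. Multiplying the contact form by it, we may assume that $f=\cos(px)$. Now $f$ is defined on all of $F$.

\emph{Step 2: we extend $\beta$ to $F$ with $\Omega(\beta)>0$.} Patching with $\sin(px)\,dy$ by a partition of unity, extend $\beta$ so that $\beta\wedge df>0$ along $\Delta$. The compact set $C$ where $\Omega(\beta)\le0$ is then disjoint from $A\cup\Delta$. Let $U$ be one of the finitely many components of $F\setminus(A\cup\Delta)$ which meet $C$, and put $\sigma=d(\beta/f)$ on $U$. This form is positive outside the compact set $C\cap U$.

Since $F\setminus A$ is connected and meets $\Delta$, the region $U$ is adjacent to a piece of $\Delta\setminus A$. There $\sigma=\Omega(\beta)/f^2$ has a double pole, so $\int_U\sigma=+\infty$. Hence there is a compactly supported function $\rho\colon U\to[0,1]$, equal to $1$ on $C\cap U$, with $\int_U\rho\sigma>0$. For a suitable constant $k>0$ the form $\rho\,(k\,dx\wedge dy-\sigma)$ has integral zero, so it equals $d\mu$ for a $1$--form $\mu$ with compact support in $U$. Then
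\[ d(\beta/f+\mu)=(1-\rho)\sigma+k\rho\,dx\wedge dy>0\quad\text{on }U. \]
Replace $\beta$ by $\beta+f\mu$, and do the same for each such $U$.

\emph{Step 3: we apply Gray's theorem.} Since $\Omega$ is linear, the forms
\[ f\,dz+(1-t)\beta+t\sin(px)\,dy,\qquad t\in[0,1], \]
are all contact forms on $F\times\R$, and the last one is $\lambda_p$. The vector field in Gray's theorem is independent of $z$ and $F$ is compact, so its flow exists for all $t\in[0,1]$. Thus the inclusion of $A\times\R$ in $F\times\R$ is isotopic to a contact embedding into $(F\times\R,\ker\lambda_p)$. The inclusion lifts to the cover $S^1\times\R^2$ which unwraps $y$, and there $c\times\{0\}$ is isotopic to $O$ as a framed knot. Lifting the isotopy gives the required embedding.
\end{proof}

\begin{prop}\label{embed}
Let $g$ be crossing, and pull $\xi_n$ back to $V_g$. Every compact subset of $V_g$ lies in a set $A\times\R$, with $A\subset A_g$ an essential compact annulus, which satisfies the hypotheses of Lemma~\ref{model} for some $p\ge n$.
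\end{prop}

\begin{proof}
The pull-back of $\alpha_n$ is invariant under the flow of $\partial_z$, so it has the form $f\,dz+\beta$. The zero set of $f$ is the preimage of $\gamma_1\cup\dots\cup\gamma_{2n}$. Take a large annulus $A$ whose boundary is transverse to this preimage, and let $\Gamma_j$ be the preimage of $\gamma_j$ in $A$.

A closed component of $\Gamma_j$ would cover $\gamma_j$, so it would represent a conjugate of a non zero power of $\gamma$ in $G$. As a simple closed curve in $A$ it would also represent $1$ or $g^{\pm1}$. This is impossible, because $\gamma$ has infinite order and $g$ is crossing. So $\Gamma_j$ consists of arcs.

If none of these arcs joined the two boundary circles, some core of $A$ would be disjoint from $\Gamma_j$. This is again impossible because $g$ is crossing. Hence at least $2n$ arcs of $f^{-1}(0)$ join the two boundary circles. Their number is even, since $f$ changes sign across each arc.
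\end{proof}

\begin{cor}\label{tight}
Every $\xi_n$ is universally tight.
\end{cor}

\begin{proof}
By Lemma~\ref{serre} there is a crossing element $g$. An overtwisted disc in $\widetilde M$ would lie in the universal cover of some $A\times\R\subset V_g$ as in Proposition~\ref{embed}. The embedding of Lemma~\ref{model} is an isomorphism on fundamental groups, so it lifts to an embedding of universal covers. By \eqref{jet} we would get an overtwisted disc in the standard $\R^3$, contradicting Bennequin's theorem.
\end{proof}

\section{Distinguishing the isomorphism classes}

A knot $L\subset V_g$ isotopic to $K_g$ inherits a framing from $K_g$. This framing does not depend on the isotopy, as one sees by embedding $V_g$ in $\R^3$ and taking linking numbers. If $L$ is Legendrian, we write $\tw(L)$ for the twisting of the contact planes along $L$ with respect to this framing. We use the same notation for knots isotopic to $O$ in the model.

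\begin{prop}\label{bound}
If $g$ is crossing, every Legendrian knot $L$ in $(V_g,\xi_n)$ which is isotopic to $K_g$ has $\tw(L)\le-n$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{embed} to a compact set containing the isotopy. By Lemma~\ref{model} we may then regard $L$ as a Legendrian knot isotopic to $O$ in $(S^1\times\R^2,\ker\lambda_p)$, with $p\ge n$. Along $O$ the normal vector $\cos(px)\,\partial_z+\sin(px)\,\partial_y$ makes $p$ negative turns, so $\tw(O)=-p$.

The contact dilations $(x,y,z)\mapsto(x,\varepsilon y,\varepsilon z)$ move $L$, together with its isotopy to $O$, into an arbitrarily small neighbourhood of $O$. Identify such a neighbourhood with a neighbourhood of a Legendrian unknot with $\tb=-1$ in the standard $\R^3$. Then $L$ becomes a Legendrian unknot with
\[ \tb=-1+\tw(L)-\tw(O)=-1+\tw(L)+p. \]
Bennequin's inequality gives $\tw(L)\le-p\le-n$.
\end{proof}

Let $\phi$ be a diffeomorphism of $M$. A lift of $\phi$ to $\widetilde M$ determines an automorphism $\Phi$ of $\pi_1(M)$, and it descends to diffeomorphisms $\widetilde M/\langle g\rangle\to\widetilde M/\langle\Phi(g)\rangle$.

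\begin{lemma}\label{natural}
An element $g$ has infinite order in $G$ if and only if $g'=\Phi(g)$ does. In that case the diffeomorphism $V_g\to V_{g'}$ takes $K_g$ to a framed knot isotopic to $K_{g'}$.
\end{lemma}

\begin{proof}
A central element of $G$ fixes the centre of every non trivial rotation in $G$. There is more than one such point, so the element is the identity. Thus $\langle h\rangle$ is the centre of $\pi_1(M)$, and $\Phi(h)=h^{\pm1}$. This proves the first claim, and shows that $V_g\to V_{g'}$ descends to a diffeomorphism $A_g\times S^1\to A_{g'}\times S^1$.

The knot $K_g$ projects to a curve on the torus $c\times S^1$, with the framing given by that torus. Every incompressible torus in $T^2\times\R$ is isotopic to $T^2\times\{0\}$ \cite[Section~3]{Wa}. So after an isotopy $c\times S^1$ is mapped to $c'\times S^1$, where $c'$ is a core of $A_{g'}$. The curve $c\times\{0\}$ is then mapped to a simple closed curve on this torus in the class of $(g')^{\pm1}$, which is isotopic within the torus to $c'\times\{0\}$. Lift these isotopies to $V_{g'}$.
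\end{proof}

\begin{thm}\label{distinct}
For each $m$ there are only finitely many $n$ such that $\xi_n$ is isomorphic to $\xi_m$.
\end{thm}

\begin{proof}
Let $S$ be as in Lemma~\ref{serre}. For each $g\in S$ of infinite order in $G$, choose a Legendrian knot $L_g$ in $(V_g,\xi_m)$ isotopic to $K_g$. Let $C_m$ be the largest of the finitely many numbers $-\tw(L_g)$.

Suppose that $\phi$ takes $\xi_m$ to $\xi_n$. Then $g'=\Phi(g)$ is crossing for some $g\in S$. By Lemma~\ref{natural} the knot $L_g$ is defined, and it is sent to a Legendrian knot in $(V_{g'},\xi_n)$ which is isotopic to $K_{g'}$ and has the same twisting. Proposition~\ref{bound} gives $n\le-\tw(L_g)\le C_m$.
\end{proof}

\section{The degree of the Ozsv\'ath--Szab\'o invariant}

Here we collect the facts on Heegaard Floer homology that we need. Throughout this section $Y$ is an oriented rational homology sphere.

An oriented plane field $\xi$ on $Y$ determines a $\mathrm{Spin}^c$--structure $\ft_\xi$ and a rational number
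\[ d_3(Y,\xi)=\tfrac14\bigl(c_1(X,J)^2-2\chi(X)-3\sigma(X)\bigr), \]
where $(X,J)$ is an almost complex $4$--manifold with boundary $Y$ and complex tangencies $\xi$. By Gompf \cite[Theorem~4.5]{Go} this number depends only on the homotopy class of $\xi$, and
\begin{equation}\label{gompf}
d_3(-Y,\xi)=-d_3(Y,\xi).
\end{equation}

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Proposition~4.6]{OScont}}; signs as in \cite{LSnotes}]\label{degree}
If $\xi$ is a positive contact structure on $Y$, then $c(\xi)$ lies in the summand of $\HF(-Y,\ft_\xi)$ of degree $-d_3(Y,\xi)-\frac12$.
\end{thm}

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem~4.2]{OSgenus}}]\label{fill}
If a contact structure $\xi$ on the rational homology sphere $Y$ is weakly symplectically fillable, then $c(\xi)\ne0$.
\end{thm}

The manifold $Y$ is an \emph{$L$--space} if $\HF(Y,\ft)\cong\Z$ for all $\ft$. In that case $-Y$ is also an $L$--space, and $\HF(Y,\ft)$ is supported in a single degree, the correction term $d(Y,\ft)$. By \cite[Proposition~4.2]{OSabs} the correction term is unchanged when $\ft$ is conjugated, and
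\begin{equation}\label{dual}
d(-Y,\ft)=-d(Y,\ft).
\end{equation}

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Lemma~2.6]{OSplumb}}]\label{plumb}
The boundary of a negative definite plumbing of spheres along a tree is an $L$--space if the weight of each vertex is at most minus its valence.
\end{thm}

\section{Vanishing of the invariants}

\begin{lemma}\label{opposite}
Let $Y$ be an $L$--space, $\xi$ a positive contact structure on $Y$, and $\zeta$ a positive contact structure on $-Y$. If $\xi$ and $\zeta$ are homotopic as plane fields, then $c(\xi)=0$ or $c(\zeta)=0$.
\end{lemma}

\begin{proof}
The two plane fields determine the same $\mathrm{Spin}^c$--structure $\ft$, up to conjugation. If both invariants were non zero, Theorem~\ref{degree} and \eqref{gompf} would give
\begin{align*}
d(-Y,\ft)&=-d_3(Y,\xi)-\tfrac12,\\
d(Y,\ft)&=-d_3(-Y,\zeta)-\tfrac12=d_3(Y,\xi)-\tfrac12.
\end{align*}
The right hand sides add up to $-1$, while the left hand sides add up to $0$ by \eqref{dual}.
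\end{proof}

\begin{thm}\label{vanish}
If a positive contact structure $\xi$ on $M$ is homotopic to a plane field positively transverse to the fibres, then $c(\xi)=0$.
\end{thm}

\begin{proof}
The normalised Seifert invariants of $-M$ are $(-4;1-r_1,\dots,1-r_4)$. So $-M$ bounds a star-shaped plumbing with central weight $-4$ and four legs, whose weights are at most $-2$. The plumbing is negative definite because $e(-M)<0$. By Theorem~\ref{plumb}, $M$ is an $L$--space.

A Seifert manifold with negative Euler number carries a positive contact structure transverse to the fibres, namely the kernel of a connection whose curvature vanishes nowhere; see Lisca--Mati\'c \cite[Proposition~3.1]{LM}. Let $\zeta$ be such a structure on $-M$, cooriented by $Z$. Positive transverse contact structures on Seifert manifolds with orientable base are weakly fillable \cite[Corollary~2.2]{LM}, so $c(\zeta)\ne0$ by Theorem~\ref{fill}. All plane fields positively transverse to the fibres are homotopic, hence $\xi$ is homotopic to $\zeta$. Lemma~\ref{opposite} gives $c(\xi)=0$.
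\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The structures $\xi_n$, $n\ge1$, are universally tight by Corollary~\ref{tight}. They fall into infinitely many isomorphism classes by Theorem~\ref{distinct}. Their invariants vanish by Proposition~\ref{homotopy} and Theorem~\ref{vanish}.
\end{proof}

\section{Concluding remarks}

We used the particular form of $M$ only to know that it is an $L$--space, that $e(M)>0$, and that $B$ is a union of two discs containing at least two cone points each. The same proof therefore works for every Seifert $L$--space over $S^2$ with positive Euler number and at least four singular fibres.

At the end of \cite{Gh}, Ghiggini introduces a second family $\eta_n$, $n\ge0$, on $M$ and asks for the value of $c(\eta_0)$. He notes that $\eta_0$ has no Giroux torsion, in which case the theorem of \cite{GHV} does not apply to it. Each $\eta_n$ is positively transverse to the fibres on $M_1\cup M_2$ and tangent to $\partial_x$ on $N$, and these are the only properties used in the proof of Proposition~\ref{homotopy}. By Theorem~\ref{vanish}, $c(\eta_n)=0$ for all $n\ge0$. The reason for this vanishing is global. A separating layer of half Giroux torsion does not force the invariant to vanish in general, by Min and Varvarezos \cite{MV}, and it can even occur in Stein fillable Seifert manifolds, by Cavallo and Matkovi\v c \cite{CM}.

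\end{document}
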